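# The DeVore–Petrova–Wojtaszczyk inequalities by one rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both main inequalities of DeVore, Petrova and Wojtaszczyk for the weak greedy algorithm, in Hilbert and in Banach spaces, with the original constants. We rescale space along and across a Kolmogorov subspace so that the selected vectors have length at most one. They then span volume at most one, which is the theorem. The same rescaling on dyadic scales gives the algebraic convergence rates without induction, and removes the logarithmic loss from the known Banach space rates.

## 1. Statements and previous work

Let $\mathcal F$ be a nonempty compact subset of a Banach space $X$, and let $0<\gamma\le1$. We use real scalars; for complex spaces, replace $\mathbb R^K$ by $\mathbb C^K$ throughout. A sequence $f_0,f_1,\ldots\in\mathcal F$ is *weak greedy* if, for every $n$,

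$$
\operatorname{dist}(f_n,V_n)\ge\gamma\sigma_n,\qquad\text{where}\quad V_n=\operatorname{span}\{f_0,\dots,f_{n-1}\},\quad \sigma_n=\sup_{f\in\mathcal F}\operatorname{dist}(f,V_n).
$$

Here $V_0=\{0\}$. The errors $\sigma_n$ are nonincreasing. They are compared with the Kolmogorov widths

$$
d_m=\inf_{\dim Y\le m}\ \sup_{f\in\mathcal F}\operatorname{dist}(f,Y).
$$

Improving on [1, 2], DeVore, Petrova and Wojtaszczyk proved the following [4, Theorems 3.2 and 4.1]. They state it for $N\ge0$; allowing $N=-1$ costs nothing.

**Theorem 1.** *Let $N\ge-1$ and $1\le m<K$. If $X$ is a Hilbert space, then*

$$
\prod_{i=1}^K\sigma_{N+i}^2\le\gamma^{-2K}\Big(\frac Km\Big)^m\Big(\frac K{K-m}\Big)^{K-m}\sigma_{N+1}^{2m}\,d_m^{2K-2m}.\tag{H}
$$

*In every Banach space,*

$$
\prod_{i=1}^K\sigma_{N+i}^2\le2^KK^{K-m}\gamma^{-2K}\Big(\sum_{i=1}^K\sigma_{N+i}^2\Big)^m d_m^{2K-2m}.\tag{B}
$$

**Known proofs.** The proof in [4], followed in the survey [3], encodes the selected vectors as the rows of a triangular matrix. Its main lemma changes orthonormal basis and applies Hadamard's inequality to the columns. It then applies the arithmetic–geometric mean inequality (AM–GM) to two groups of columns, and converts the column sums back into row sums.

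Dusson, Marcati and Penka [5, §4] recently gave a more direct, induction-free route to the Hilbert space rates, using singular values and optimal low-rank approximation. Their estimate for tails of singular values also yields (H), after two applications of AM–GM. Related determinant and volume arguments compare greedy errors with singular values [6] and with entropy numbers [9].

**Known rates.** Suppose that $d_n\le C_0n^{-\alpha}$ for $n\ge1$.

- In Hilbert spaces, $\sigma_n=O(n^{-\alpha})$ [1]. The constant in [4] is $2^{5\alpha+1}\gamma^{-2}C_0$.
- In Banach spaces, [4] deduces $\sigma_n=O(n^{1/2-\alpha+\varepsilon})$ from (B) by induction, for every $\varepsilon>0$.
- Let $D_k(X)$ be the least $D$ such that every subspace of $X$ of dimension at most $k$ has a Euclidean norm with $\|z\|\le\|z\|_e\le D\|z\|$. If $D_k(X)=O(k^\mu)$, with $\mu\le 1/2$ and $\mu<\alpha$, the work of Wojtaszczyk [11] and Nguyen [10] gives $\sigma_n=O\big(n^{\mu-\alpha}(\log n)^{\min(\alpha,1/2)}\big)$. This is the best general bound I know of.

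**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It treats (H) and (B) together and needs no matrix lemma, AM–GM inequality or singular values. Section 4 uses the same argument to prove the following.

**Theorem 2.** *Suppose that $d_n\le C_0n^{-\alpha}$ for all $n\ge1$, where $\alpha>0$. Put $C=2^{3\alpha+1}\gamma^{-2}C_0$. Then for all $n\ge1$:*

- *(a) $\sigma_n\le Cn^{-\alpha}$ in a Hilbert space;*
- *(b) $\sigma_n\le2C\,n^{1/2-\alpha}$ in every Banach space;*
- *(c) $\sigma_n\le\sqrt2\,C\,D_{2n+1}(X)\,n^{-\alpha}$ in every Banach space.*

Part (a) is the known rate. Parts (b) and (c) have no $n^\varepsilon$ or logarithmic factor and are, to my knowledge, new.

**Credit.** The triangular coordinates below are those of [4]. Bounding a determinant by means of an enclosing ellipsoid is a classical device of convex geometry; see, for example, [7]. The observation here is that a Kolmogorov subspace supplies an explicit ellipsoid that gives exactly (H) and (B).

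## 2. Proof of Theorem 1

We use Hadamard's inequality in the following form, where $|\cdot|$ is the Euclidean norm:

$$
|v_1|,\dots,|v_K|\le1\quad\Longrightarrow\quad|\det(v_1,\dots,v_K)|\le1.\tag{1}
$$

Indeed, by Gram–Schmidt, $|\det|$ is the product of the distances of each $v_i$ from the span of its predecessors, and each distance is at most $|v_i|$.

We may assume $\sigma_{N+K}>0$, since otherwise both left sides vanish.

**Coordinates.** For $n\le N+K$, the Hahn–Banach theorem gives a norm-one functional $\lambda_n$ that vanishes on $V_n$ and has $\lambda_n(f_n)=\operatorname{dist}(f_n,V_n)$. In a Hilbert space, take the inner products with the Gram–Schmidt orthonormalization of $f_0,f_1,\ldots$. Put

$$
\Lambda=(\lambda_{N+1},\dots,\lambda_{N+K}):X\to\mathbb R^K,\qquad x_i=\Lambda f_{N+i}\quad(1\le i\le K).
$$

The matrix $(x_1,\dots,x_K)$ is triangular, so

$$
\det(x_1,\dots,x_K)\ge\gamma^K\prod_{i=1}^K\sigma_{N+i}.\tag{2}
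$$

We also have $\|\Lambda\|\le L$ and $|x_i|\le R$, with the following values.

- In a Hilbert space, $L=1$ by Bessel's inequality, and $R=\sigma_{N+1}$ because $\Lambda$ vanishes on $V_{N+1}$.
- In general, $L=\sqrt K$ and $R^2=\sum_{j=1}^K\sigma_{N+j}^2$, because $|\lambda_n(f)|\le\operatorname{dist}(f,V_n)\le\|f\|$.

**Rescaling.** Let $d>d_m$. Choose a subspace $Y$ of dimension at most $m$ and points $y_i\in Y$ with $\|f_{N+i}-y_i\|\le d$. Since $\dim\Lambda Y\le m$, there is an orthogonal projection $Q$ on $\mathbb R^K$ of rank $K-m$ that vanishes on $\Lambda Y$. Then

$$
|Qx_i|=|Q\Lambda(f_{N+i}-y_i)|\le Ld.
$$

For $0<\theta<1$, set

$$
T=\frac{\sqrt\theta}{R}\,(I-Q)+\frac{\sqrt{1-\theta}}{Ld}\,Q.
$$

By Pythagoras, $|Tx_i|^2\le\theta+(1-\theta)=1$. Hence (1) gives $\det T\cdot\det(x_1,\dots,x_K)\le1$, and (2) gives

$$
\gamma^{2K}\prod_{i=1}^K\sigma_{N+i}^2\le(\det T)^{-2}=\Big(\frac{R^2}{\theta}\Big)^m\Big(\frac{L^2d^2}{1-\theta}\Big)^{K-m}.
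$$

Let $d\downarrow d_m$. With the Hilbert values of $L,R$ and $\theta=m/K$, this is (H). With the general values and $\theta=1/2$, it is (B). ∎

## 3. Comparison with the earlier proofs

The hypotheses control each vector $x_i$ separately: it is not too long, and it lies close to an $m$-dimensional subspace. The earlier arguments estimate the determinant through other quantities, namely column norms in [4] and singular values in [5]. The hypotheses control only sums of squares of those quantities. Those arguments must therefore pass from vectors to sums, and then from sums to a product.

After rescaling, Hadamard's inequality applies to the vectors themselves, and both passages disappear. So does the estimate $t^{-t}(1-t)^{t-1}\le2$, which [4] needs to reach (B).

The proof also explains the constant in (H). The $x_i$ lie in an ellipsoid with $m$ semiaxes $\sigma_{N+1}\sqrt{K/m}$ and $K-m$ semiaxes $d\sqrt{K/(K-m)}$. Their determinant is at most the product of these semiaxes.

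The direct comparisons of [4] follow by substitution. Taking $N=-1$ and $K=2m$ gives

$$
\sigma_{2m-1}\le\gamma^{-1}\sqrt{2\sigma_0d_m}\quad\text{(Hilbert)},\qquad\sigma_{2m-1}\le2\gamma^{-1}\sqrt{m\,\sigma_0d_m}\quad\text{(Banach)}.
$$

## 4. Rates without induction

Instead of iterating Theorem 1, we rescale on all dyadic scales at once.

**Proposition 3.** *Let $K=2^s$ with $s\ge1$, and let $L=\min\{\sqrt K,D_{2K-1}(X)\}$. Then*

$$
\prod_{i=1}^{K-1}\sigma_i\le\Big(\frac L\gamma\Big)^K\,\prod_{j=0}^{s-1}\big(2d_{2^j}\big)^{2^j}.\tag{3}
$$

*Proof.* Assume $\sigma_{K-1}>0$. For $0\le j<s$, take $\delta_j>d_{2^j}$ and a subspace $Y_j$ of dimension at most $2^j$ that is within $\delta_j$ of every point of $\mathcal F$. The space $Z=V_K+Y_0+\dots+Y_{s-1}$ has dimension at most $2K-1$.

There is a linear map $\Lambda:Z\to\mathbb R^K$ with $\|\Lambda\|\le L$ such that the vectors $x_i=\Lambda f_{i-1}$ satisfy (2) with $N=-1$. If $L=\sqrt K$, use the map from Section 2. Otherwise, give $Z$ a Euclidean norm with $\|z\|\le\|z\|_e\le L\|z\|$, and use the Gram–Schmidt coordinates of $f_0,\dots,f_{K-1}$ for that norm. The diagonal entries are then Euclidean distances from $f_n$ to $V_n$, which are at least the original distances.

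Choose mutually orthogonal subspaces $E_{s-1},\dots,E_0$ of $\mathbb R^K$, in this order, with

$$
\dim E_j=2^j,\qquad E_j\perp\Lambda Y_j.
$$

This is possible because, at step $j$, the orthogonal complement of the earlier choices has dimension $2^{j+1}$, and we impose at most $2^j$ linear conditions on it. At the end a line $E_*$ remains.

The orthogonal projections onto these spaces satisfy $|Q_jx_i|\le L\delta_j$ and $|Q_*x_i|\le L\sigma_0$. Set

$$
T=\frac1{L\sqrt K}\Big(\frac{Q_*}{\sigma_0}+\sum_{j=0}^{s-1}\frac{2^{j/2}}{\delta_j}\,Q_j\Big).
$$

Then $|Tx_i|^2\le(1+\sum_{j<s}2^j)/K=1$. By (1) and (2),

$$
\gamma^K\prod_{i=0}^{K-1}\sigma_i\le\frac1{\det T}=L^K\sqrt{\frac{K^K}{M}}\;\sigma_0\prod_{j=0}^{s-1}\delta_j^{2^j},\qquad M:=\prod_{j=0}^{s-1}(2^j)^{2^j}.
$$

Since $\sum_{j<s}j2^j=(s-2)K+2$, we have $M=K^K4^{1-K}$. The square root therefore equals $2^{K-1}=\prod_{j<s}2^{2^j}$. Cancel $\sigma_0$ and let $\delta_j\downarrow d_{2^j}$. ∎

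*Proof of Theorem 2.* Let $K=2^s\ge2$ satisfy $K\le n+1<2K$. Since $M\ge(K/4)^{K-1}\ge(n/8)^{K-1}$,

$$
\prod_{j=0}^{s-1}(2d_{2^j})^{2^j}\le(2C_0)^{K-1}M^{-\alpha}\le\big(2^{3\alpha+1}C_0n^{-\alpha}\big)^{K-1}.
$$

The left side of (3) is at least $\sigma_n^{K-1}$. Taking roots and using $\gamma^{-K/(K-1)}\le\gamma^{-2}$, we obtain

$$
\sigma_n\le C\,L^{K/(K-1)}\,n^{-\alpha}.
$$

In a Hilbert space $L=1$, which proves (a). In general $L^2\le K\le2^{K-1}$, so $L^{K/(K-1)}\le\sqrt2\,L$. Now $L\le\sqrt{2n}$ gives (b), and $L\le D_{2n+1}(X)$ gives (c). ∎

**Remarks.**

1. For each $\alpha>1$, the example in [4, §5] is a subset of $\ell_\infty$ with $d_n=O(n^{-\alpha})$ and $\sigma_n\asymp n^{1/2-\alpha}$. Thus (b) has the optimal order in that range, which closes the gap noted there.

2. Lewis [8] proved that $D_k(L_p)\le k^{|1/2-1/p|}$ for $1<p<\infty$. In $L_p$, part (c) therefore gives $\sigma_n=O(n^{|1/2-1/p|-\alpha})$.

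3. Passing to a Euclidean norm is an idea of Wojtaszczyk [11], and dyadic families of subspaces already appear in Nguyen's proof [10]. There the block dimensions are not prescribed, and their effect is estimated by the number of blocks, which costs $\sqrt{\log n}$. Choosing the blocks from the largest down makes their dimensions exactly $2^j$ and avoids this loss.

## References

1. P. Binev, A. Cohen, W. Dahmen, R. DeVore, G. Petrova, P. Wojtaszczyk, *Convergence rates for greedy algorithms in reduced basis methods*, SIAM J. Math. Anal. 43 (2011), 1457–1472.
2. A. Buffa, Y. Maday, A. T. Patera, C. Prud'homme, G. Turinici, *A priori convergence of the greedy algorithm for the parametrized reduced basis method*, ESAIM Math. Model. Numer. Anal. 46 (2012), 595–603.
3. A. Cohen, R. DeVore, *Approximation of high-dimensional parametric PDEs*, Acta Numerica 24 (2015); arXiv:1502.06797.
4. R. DeVore, G. Petrova, P. Wojtaszczyk, *Greedy algorithms for reduced bases in Banach spaces*, Constr. Approx. 37 (2013), 455–466; arXiv:1204.2290.
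5. G. Dusson, C. Marcati, M. Penka, *On the convergence of greedy algorithms in one-dimensional Wasserstein space*, arXiv:2611.27086.
6. M. A. Gilles, *Convergence rates for pivoted QR and LU*, arXiv:2607.26863.
7. L. Khachiyan, *On the complexity of approximating extremal determinants in matrices*, J. Complexity 11 (1995), 138–153.
8. D. R. Lewis, *Finite dimensional subspaces of $L_p$*, Studia Math. 63 (1978), 207–212.
9. Y. Li, J. W. Siegel, *Entropy-based convergence rates of greedy algorithms*, arXiv:2304.13332.
10. V. K. Nguyen, *Greedy algorithms and Kolmogorov widths in Banach spaces*, arXiv:1804.03935.
11. P. Wojtaszczyk, *On greedy algorithm approximating Kolmogorov widths in Banach spaces*, J. Math. Anal. Appl. 424 (2015), 685–695.
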